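\documentclass[reqno, 11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gr}[1]{\langle #1 \rangle}
\newcommand{\pt}[1]{\par\smallskip\noindent{\rm (#1)}~}

\begin{document}

\title{On the generators of the tautological ring of $\mathcal{M}_{g, 1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the tautological Chow ring $\cR(\cM_{g,1})$, over any field, is generated by $\kappa_1, \ldots, \kappa_{\lfloor g/3 \rfloor}$ and $\psi$. The relations come from the vanishing of $c_{g+1}$ for a vector bundle of rank $g$. In each of them, the coefficient of the highest kappa class is, up to sign, a number of connected trivalent graphs. The proof uses no Jacobians, virtual classes or generating functions. The same graphs give Yin's formal version of the theorem.
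\end{abstract}
\maketitle

\section*{\bf Introduction}

\subsection*{\it Moduli side} --- Let $g \geq 2$. The tautological ring $\cR(\cM_{g,1})$ is the subalgebra of the rational Chow ring of $\cM_{g,1}$ generated by the kappa classes and the cotangent class $\psi$. This note concerns the theorem that the classes $\kappa_k$ with $k > g/3$ are redundant.

For $\cM_g$ the redundancy was conjectured by Faber \cite{Fab99}. Morita \cite{Mor03} proved it in cohomology by symplectic representation theory. Ionel \cite{Ion05} proved it in the Chow ring, by applying the Porteous formula to loci of covers of $\mathbb{P}^1$ and analysing the power series solution of a non-linear differential equation. It also follows from the Faber--Zagier relations, which Pandharipande and Pixton \cite{PP13} derived from the virtual geometry of stable quotients ({\it cf.}~\cite{PTY17} for an extension). The statement for $\cM_g$ implies the one for $\cM_{g,1}$.

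Yin \cite{Yin12} treated $\cM_{g,1}$ directly, in any characteristic. His proof ends with a brief sign argument. Most of the work goes into obtaining the relations, which takes the motivic decomposition of the universal Jacobian \cite{DM91}, the Fourier transform, and Polishchuk's commutator formulae for the $\mathfrak{sl}_2$-action \cite{Pol07}.

\subsection*{\it Graph side} --- Kawazumi and Morita \cite{KM01} attached cohomology classes to trivalent graphs and computed them with a contraction formula. The idea of obtaining a relation by summing over all trivalent graphs is Morita's \cite{Mor03}. Randal-Williams \cite{RW12} produced relations from the vanishing of the $(g+1)$-st power of the theta class. He evaluated this class on a divisor $\sum a_i x_i$, extracted coefficients in the $a_i$, and pushed forward; see \cite{CGJZ18} for this method in the Chow ring.

We combine these ideas with Yin's observation that, in the pointed setting, all contributions to the highest kappa class have the same sign. What we add is that each step has a proof of a few lines on the fibre powers of the curve.

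\subsection*{\it Main results} --- We prove both forms of the generation theorem of \cite{Yin12}.

\pt{i} Over any field, $\kappa_1, \ldots, \kappa_{\lfloor g/3 \rfloor}$ and $\psi$ generate $\cR(\cM_{g,1})$ ({\it cf.}~Theorem~\ref{generation}). The proof rests on two lemmas. One reads off the theta relation as the leading coefficient of a vanishing Chern class ({\it cf.}~Lemma~\ref{theta}). The other evaluates the class of a graph modulo $\psi$ by contracting edges ({\it cf.}~Lemma~\ref{graph}). Beyond basic intersection theory, the only tool is the Grothendieck--Riemann--Roch formula for a line bundle on a family of smooth curves.

\pt{ii} Yin's Theorem~3.7 is stated for a ring $\tilde{\cR}$ given by generators and relations, and it also asserts that $\tilde{\cR}$ has no relations in degree $\leq g/3$. We prove this as well ({\it cf.}~Theorem~\ref{formal}). It is not used in the proof of (i).

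\smallskip
The computer verifications in \cite{Yin12} and the theorem for $\cM_g$ are not treated here.

\subsection*{\it Notation and conventions} --- (i) The base field is arbitrary, and Chow rings have $\QQ$-coefficients.

\pt{ii} A {\it pointed curve\/} is a smooth projective family $p \colon C \to S$ of geometrically connected curves of genus $g$, over a smooth quasi-projective variety, with a section $x_0$. We put
\begin{equation*}
K := c_1(\Omega^1_{C/S}), \qquad \kappa_k := p_*(K^{k+1}), \qquad \psi := x_0^*(K),
\end{equation*}
so that $\kappa_{-1} = 0$ and $\kappa_0 = 2g - 2$. The graded subalgebra of $\CH(S)$ generated by $\psi$ and the $\kappa_k$ is denoted by $\cR(S)$. Pull-backs of classes from $S$ keep their names.

\pt{iii} Level structures provide a finite \'etale cover of $\cM_{g,1}$ by a smooth quasi-projective variety, and pull-back to this cover is injective on Chow rings. So a polynomial identity among $\psi$ and the $\kappa_k$ may be checked on the cover.

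\pt{iv} We shall use twice that a polynomial with coefficients in a $\QQ$-vector space is zero if it vanishes at all integer points.

\medskip
\section{\bf Picard bundles and the theta relation}
\medskip

\noindent All our relations come from the following lemma.

\subsection{\it Lemma} \label{theta} --- {\it Let $p \colon C \to T$ be a pointed curve, and let $D$ be a divisor on $C$ of degree $0$ on the fibres. Then $\big(p_*(D^2)\big)^{g+1} = 0$ in $\CH^{g+1}(T)$.}

\begin{proof}
For $n \in \ZZ$, the line bundle $\cO(nD - x_0)$ has degree $-1$ on every fibre, so there $h^0 = 0$ and $h^1 = g$. Hence its direct image is zero, and $V_n := R^1p_*\cO(nD - x_0)$ is locally free of rank $g$. The Grothendieck--Riemann--Roch formula (\cite{Ful98}, Theorem~15.2) reads
\begin{equation*}
\ch(V_n) = -p_*(e^{nD} \cdot \tau), \quad \textrm{with } \tau = e^{-[x_0]} \frac{K}{e^K - 1} = 1 + \cdots \textrm{ independent of } n.
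\end{equation*}
Thus $\ch_j(V_n)$ is a polynomial in $n$ of degree at most $j + 1$, and the coefficient of $n^2$ in $\ch_1(V_n)$ is $\theta := -p_*(D^2)/2$. Now take the part of codimension $g + 1$ in
\begin{equation*}
c(V_n) = \exp\Big(\sum_{j \geq 1} (-1)^{j-1} (j-1)! \, \ch_j(V_n)\Big).
\end{equation*}
Since $j + 1 < 2j$ for $j \geq 2$, every monomial other than $\ch_1(V_n)^{g+1}$ has degree less than $2g + 2$ in $n$. Therefore
\begin{equation*}
c_{g+1}(V_n) = \frac{\theta^{g+1}}{(g+1)!} \, n^{2g+2} + (\textrm{lower powers of } n).
\end{equation*}
The left-hand side vanishes for all $n$ because $V_n$ has rank $g$. So $\theta^{g+1} = 0$.
\end{proof}

The statement is well known. It goes back to Morita \cite{Mor89} in cohomology, and in the Chow ring it is usually deduced from \cite{DM91} ({\it cf.}~\cite{CGJZ18}, Section~2). The proof above is modelled on the classical computation of the Chern classes of Picard bundles (\cite{ACGH85}, Chapter~VII). Chern classes above the rank are a source of relations already in \cite{Mum83} and \cite{Fab99}, and polynomiality in an auxiliary integer is used in a related way in \cite{CJ18}.

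\medskip
\section{\bf The tautological class of a graph}
\medskip

\noindent Fix a pointed curve $p \colon C \to S$. In this section we attach an element of $\cR(S)$ to every graph and compute it modulo $\psi$. This is a Chow-theoretic form of the calculus of \cite{KM01}.

\subsection{\it Diagonals} \label{rules} --- Let $C^m$ be the $m$-th fibre power of $C$ over $S$. The pull-back of $C$ to $C^m$, whose projection we again call $p$, has sections $x_0, x_1, \ldots, x_m$. For $0 \leq i, j \leq m$ put
\begin{equation*}
\Delta_{ij} := p_*\big([x_i] \cdot [x_j]\big) = c_1\big(x_j^*\cO(x_i)\big) \in \CH^1(C^m).
\end{equation*}
For $i \neq j$ this is the class of the divisor $\{x_i = x_j\}$. By adjunction $\Delta_{ii} = -x_i^*(K)$, and in particular $\Delta_{00} = -\psi$. For $1 \leq i, j \leq m$ put
\begin{equation} \label{ell}
\ell_{ij} := p_*\big(([x_i] - [x_0]) \cdot ([x_j] - [x_0])\big) = \Delta_{ij} - \Delta_{i0} - \Delta_{j0} - \psi.
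\end{equation}
By {\it integrating over $x_i$\/} we mean pushing forward along the map $C^m \to C^{m-1}$ that forgets $x_i$. We need three standard rules ({\it cf.}~\cite{Fab99}), in which $P$ is any polynomial in the classes $\Delta$.

\pt{a} {\it For $i \geq 1$ and $j \neq i$, the integral of $\Delta_{ij} \cdot P$ over $x_i$ is obtained from $P$ by replacing the index $i$ by $j$.} Indeed, $\{x_i = x_j\}$ is the image of a section $\sigma$ of the forgetful map. We have $\Delta_{ij} \cdot P = \sigma_*\sigma^*(P)$, and $\sigma^*$ replaces $i$ by $j$.

\pt{b} {\it We have $\Delta_{i0} \cdot \ell_{ij} = 0$ for all $i, j \geq 1$, including $i = j$.} Indeed, replacing $i$ by $0$ turns (\ref{ell}) into zero.

\pt{c} {\it The push-forward of $P$ to $S$ lies in $\cR(S)$.} Indeed, a monomial either has a factor $\Delta_{mj}$ with $j \neq m$, or involves the index $m$ only through a power $\Delta_{mm}^r$. In the first case its integral over $x_m$ is given by (a). In the second, integration replaces $\Delta_{mm}^r$ by $(-1)^r\kappa_{r-1}$. The claim follows by induction on $m$.

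\subsection{\it Definition} --- Let $\Gamma$ be a graph with vertices $1, \ldots, m$, where loops and multiple edges are allowed. Its {\it degree\/} $d$ is the number of edges minus $m$. With $q \colon C^m \to S$ the projection, we set
\begin{equation*}
\gr{\Gamma} := q_*\Big(\prod_{\textrm{edges } ij \textrm{ of } \Gamma} \ell_{ij}\Big).
\end{equation*}

By (c), this class lies in $\cR^d(S)$. By flat base change and the projection formula, it is the product of the classes of the connected components of $\Gamma$. As usual, a loop counts twice in the valence of its vertex. If all valences are at least $3$, then $d \geq m/2 > 0$.

\subsection{\it Lemma} \label{graph} --- {\it Let $\Gamma$ be a connected graph of degree $d$ with all valences at least $3$. Then}
\begin{equation*}
\gr{\Gamma} \equiv (-1)^{d+1} \kappa_d \pmod{\psi \cdot \cR^{d-1}(S)}.
\end{equation*}

\begin{proof}
We use induction on $m$. If $m = 1$, then $\Gamma$ has $d + 1$ loops, and
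\begin{equation} \label{rose}
\gr{\Gamma} = (-1)^{d+1} p_*\big((K + 2[x_0] + \psi)^{d+1}\big).
\end{equation}
In the expansion, $K^{d+1}$ pushes forward to $\kappa_d$. By (a), a term containing $[x_0]$ pushes forward to a rational multiple of $\psi^d$, and here $d \geq 1$. The other terms give multiples of $\psi^r \kappa_{d-r}$ with $r \geq 1$.

If $m \geq 2$, choose an edge $e$ joining distinct vertices $i$ and $j$. Each of them lies on some other edge. So by (b), both $\Delta_{i0}$ and $\Delta_{j0}$ annihilate the product over the other edges, and we may replace the factor $\ell_{ij}$ of $e$ by $\Delta_{ij} - \psi$. Then (a) gives
\begin{equation} \label{contract}
\gr{\Gamma} = \gr{\Gamma/e} - \psi \cdot \gr{\Gamma \smallsetminus e},
\end{equation}
where $\Gamma/e$ and $\Gamma \smallsetminus e$ are obtained by contracting and by deleting $e$. (Edges parallel to $e$ become loops in $\Gamma/e$.) The last term lies in $\psi \cdot \cR^{d-1}(S)$. The graph $\Gamma/e$ is connected of degree $d$, and has $m - 1$ vertices, all of valence at least $3$. So the induction hypothesis applies to it.
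\end{proof}

\medskip
\section{\bf Summing over trivalent graphs: the generation theorem}
\medskip

\noindent A trivalent graph of degree $k$ has $2k$ vertices and $3k$ edges, and Lemma~\ref{theta} gives a relation once the number of edges exceeds $g$. This accounts for the bound $g/3$.

\subsection{\it Theorem} \label{generation} --- {\it For every pointed curve $C \to S$, the ring $\cR(S)$ is generated by $\kappa_1, \ldots, \kappa_{\lfloor g/3 \rfloor}$ and $\psi$. The same holds for $\cR(\cM_{g,1})$.}

\begin{proof}
Let $3k \geq g + 1$. By induction on $k$ and convention (iii), it suffices to show that $\kappa_k \in \cR(S)$ is a polynomial in $\psi, \kappa_1, \ldots, \kappa_{k-1}$.

Apply Lemma~\ref{theta} over $T = C^{2k}$ to the divisor $D = \sum_{i=1}^{2k} a_i (x_i - x_0)$. We find
\begin{equation*}
\Big(\sum_{i, j = 1}^{2k} a_i a_j \, \ell_{ij}\Big)^{3k} = 0 \quad \textrm{for all } a_1, \ldots, a_{2k} \in \ZZ.
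\end{equation*}
The terms of the expansion are indexed by lists of $3k$ ordered pairs $(i, j)$. Such a list is a graph on $1, \ldots, 2k$ with numbered and oriented edges, and the exponent of $a_i$ in its term is the valence of $i$. Taking the coefficient of $a_1^3 \cdots a_{2k}^3$ and pushing forward to $S$, we obtain
\begin{equation} \label{relation}
\sum_{\Gamma \textrm{ trivalent}} \gr{\Gamma} = 0 \quad \textrm{in } \cR^k(S).
\end{equation}
If $\Gamma$ is disconnected, then $\gr{\Gamma}$ is a product of at least two tautological classes of positive degree, and so a polynomial in $\psi, \kappa_1, \ldots, \kappa_{k-1}$. If $\Gamma$ is connected, then by Lemma~\ref{graph} its class is $(-1)^{k+1}\kappa_k$ plus such a polynomial. Hence
\begin{equation*}
N \cdot \kappa_k \in \QQ[\psi, \kappa_1, \ldots, \kappa_{k-1}],
\end{equation*}
where $N$ is the number of connected graphs in (\ref{relation}). Finally $N > 0$: take a cycle of length $2k$ and add an edge between each pair of opposite vertices.
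\end{proof}

\subsection{\it Example: the first relation} --- For $k = 1$, the coefficient of $a_1^3a_2^3$ is $8\ell_{12}^3 + 12\ell_{11}\ell_{12}\ell_{22}$. By (\ref{rose}), a vertex with one loop has class $-2g$, and a vertex with two loops has class $\kappa_1 + 4g\psi$. Formula~(\ref{contract}), which only needs both ends of $e$ to lie on other edges, shows that the sum in (\ref{relation}) is
\begin{equation*}
8(\kappa_1 + 6g\psi) + 12(\kappa_1 + 4g\psi - 4g^2\psi) = 20\kappa_1 - 48g(g - 2)\psi.
\end{equation*}
The condition $3k \geq g + 1$ holds for $g = 2$, and we recover the known relation $\kappa_1 = 0$ in that genus.

\medskip
\section{\bf The formal version}
\medskip

\noindent The geometric theorem is now proved. In \cite{Yin12} it is deduced from a statement about an abstract ring $\tilde{\cR}$, which the theory of the Jacobian shows to surject onto $\cR(\cM_{g,1})$. For completeness we prove that statement too. Its proof is elementary in \cite{Yin12} as well, and the first half of ours is Yin's sign argument expressed through graphs.

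\subsection{\it Definition {\rm (Yin)}} --- Let $\cA$ be the polynomial ring over $\QQ$ in a variable $y$ of bidegree $(0, 2)$ and variables $x_{i,j}$ of bidegree $(i, j) \neq (0, 0)$, where $0 \leq j \leq 2g - 2$, $0 \leq i \leq j + 2$ and $i + j$ is even. We call the first degree the {\it weight}. Put $x_{0,0} := g$, and $x_{i,j} := 0$ for all remaining pairs. The operator
\begin{equation*}
\begin{split}
F := \frac{1}{2} \sum_{i, j, i', j'} \bigg(y \, x_{i-1,j-1} x_{i'-1,j'-1} - \binom{i + i' - 2}{i - 1} x_{i+i'-2,j+j'}\bigg) & \frac{\partial^2}{\partial x_{i,j} \, \partial x_{i',j'}} \\
{} + \sum_{i, j} x_{i-2,j} & \frac{\partial}{\partial x_{i,j}}
\end{split}
\end{equation*}
has bidegree $(-2, 0)$. Divide $\cA$ by the ideal generated by all $F^\nu(\alpha)$, where $\nu \geq 0$ and $\alpha$ is a monomial of weight greater than $2g$. Then $\tilde{\cR}^k$ is the part of bidegree $(0, 2k)$ of the quotient, and $\tilde{\cR} := \bigoplus_k \tilde{\cR}^k$.

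\subsection{\it Theorem {\rm (Yin)}} \label{formal} --- {\it The elements $y$ and $x_{0,2k}$ with $1 \leq k \leq g/3$ generate $\tilde{\cR}$, and they satisfy no relation of degree $\leq g/3$.}

\begin{proof}
For $j \geq 1$ put $u_{i,j} := -i! \, 2^{(j-i+2)/2} x_{i,j}$. Modulo $y$, the operator $F$ acts on polynomials in these variables as
\begin{equation*}
\frac{1}{2} \sum ii' \, u_{i+i'-2,j+j'} \frac{\partial^2}{\partial u_{i,j} \, \partial u_{i',j'}} + \sum \binom{i}{2} u_{i-2,j} \frac{\partial}{\partial u_{i,j}}.
\end{equation*}
Let $u_{i,j}$ stand for a connected trivalent graph with $j$ vertices and $i$ free half-edges, and let products stand for disjoint unions. Then this operator joins two free half-edges in all possible ways. For $g/3 < k \leq g - 1$, the element $F^{3k}(u_{3,1}^{2k})$ vanishes in $\tilde{\cR}$. Modulo $y$, it is the sum over all ways of joining up, one edge at a time, the half-edges of $2k$ trivalent vertices. The connected outcomes give a positive multiple of $u_{0,2k}$, and the others give products of variables $u_{0,2l}$ with $l < k$. Generation follows by induction on $k$.

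For the second assertion, it suffices to show that $F^r(\alpha) = 0$ in $\cA$ for every monomial $\alpha$ of bidegree $(2r, 2k)$ with $3k \leq g < r$. Write $x := x_{2,0}$. The definition of $F$ gives $F(x\gamma) = xF(\gamma) + (g - w)\gamma$ for $\gamma$ of weight $w$. If $w = 2n$, then $F^{n+1}(\gamma) = 0$, and iterating yields
\begin{equation*}
F^{n+1}(x\gamma) = (n + 1)(g - n) F^n(\gamma).
\end{equation*}
Every variable other than $x$ has bidegree $(i, j)$ with $i \leq 3j$. Hence $\alpha = x^{r-s}\beta$, where $\beta$ has weight $2s$ with $s \leq 3k \leq g$. Therefore
\begin{equation*}
F^r(\alpha) = \Big(\prod_{n=s}^{r-1} (n + 1)(g - n)\Big) F^s(\beta) = 0,
\end{equation*}
because the factor with $n = g$ occurs.
\end{proof}

\end{document}
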